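\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ASym}{ASym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{One polynomial identity for alternating sign matrices, plane partitions, and the four color posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Striker showed that every four color subposet of the tetrahedral poset has $\prod_{j=0}^{n-1}(3j+1)!/(n+j)!$ order ideals, by reducing the statement to the enumerations of alternating sign matrices (ASMs) and of totally symmetric self-complementary plane partitions (TSSCPPs). We give a short proof that assumes neither enumeration. Both follow from one three-term identity for a polynomial in one variable. Differentiating the identity counts ASMs, and multiplying it by its own right side counts TSSCPPs. The proof needs no Yang--Baxter equation, no hypergeometric summation, and no separate determinant evaluation. We also give a brief proof of Striker's expansion of the tournament generating function over TSSCPPs.
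\end{abstract}

\maketitle

\section{Background and terminology}

\begin{definition}
For strictly increasing integer sequences $k=(k_1,\dots,k_{m+1})$ and $\ell=(\ell_1,\dots,\ell_m)$, write $\ell\prec k$ if $k_i\le \ell_i\le k_{i+1}$ for all $i$. A \emph{monotone triangle} with bottom row $k$ is a chain $k\succ\ell\succ\cdots$ of such sequences ending in a single entry, its \emph{top}.
\end{definition}

Let $A_n$ be the number of monotone triangles with bottom row $(1,\dots,n)$. These triangles encode the $n\times n$ alternating sign matrices, and Mills, Robbins, and Rumsey~\cite{MRR83} conjectured that
\begin{equation}\label{eq:product}
A_n=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!}.
\end{equation}
The first proof is Zeilberger's~\cite{Z}. The short proofs now known are of two kinds. One kind uses the Yang--Baxter equation to obtain the Izergin--Korepin determinant, and then analyzes it at a root of unity~\cite{Ku,Stro,O06}. The other uses Fischer's operator formula and ends by quoting Andrews' evaluation~\cite{A79} of the descending plane partition determinant; see~\cite{F16} and~\cite[Section 2]{FR}.

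Andrews~\cite{A94} proved that the same product counts TSSCPPs in a cube of side $2n$. Here one writes the count as a Pfaffian~\cite{Ste} and evaluates its square by hypergeometric series~\cite{A94,AB}, or as a special case of a determinant with extra parameters~\cite{Kr,AZ}. Alternatively one compares with ASMs through multiple contour integrals~\cite{FZ}. Striker~\cite{Str} realized both families as order ideals in four color subposets of one tetrahedral poset. Her product formula for those posets, Theorem~\ref{thm:main} below, thus contains both enumerations, and her proof cites them.

We prove that theorem from the definitions. The only outside results used are the Lindstr\"om--Gessel--Viennot lemma and the fact that a skew-symmetric determinant of even order is the square of its Pfaffian. The central object is the polynomial $R$ that counts monotone triangles by their top. It satisfies a three-term identity, which is Stroganov's functional equation~\cite{Stro} written in a rational coordinate. Stroganov derived it from the Izergin--Korepin determinant. We obtain it from two known elementary lemmas, which we credit and prove below.

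The main new step is Proposition~\ref{prop:null}, which we have not found in the literature. It says that the product $R(-x)R(1+x)$ supplies a column operation that triangularizes the TSSCPP determinant. This shows that the two families are equinumerous without computing either number, and it replaces the determinant evaluation of the earlier proofs.

Section~\ref{sec:poset} states the theorem and reduces it to two posets. Sections~\ref{sec:asm} and~\ref{sec:tsscpp} treat these two posets and complete the proof. Section~\ref{sec:tourn}, which is independent of them, proves the tournament expansion.

\section{The tetrahedral poset and its arrays}\label{sec:poset}

Let $T_n$ be the set of $c\in\mathbb Z_{\ge0}^4$ with $c_1+c_2+c_3+c_4=n-2$. We identify the six colors (red, yellow, green, orange, blue, silver) with pairs:
\[
r=12,\qquad y=13,\qquad g=14,\qquad o=23,\qquad b=24,\qquad s=34.
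\]

\begin{definition}
For a set $S$ of colors, $T_n(S)$ is the partial order on $T_n$ generated by the edges $c<c-e_i+e_j$ with $ij\in S$, where $e_1,\dots,e_4$ are the unit vectors. Its set of order ideals is $J(T_n(S))$. The set $S$ is \emph{admissible} if it is a transitive relation on $\{1,2,3,4\}$.
\end{definition}

This agrees with~\cite{Str}. There the point $c$ is $c_2\vec r+c_3\vec y+c_4\vec g$, the remaining edge vectors are $\vec o=\vec y-\vec r$, $\vec b=\vec g-\vec r$, $\vec s=\vec g-\vec y$, and the four admissibility conditions are the four instances of transitivity.

\begin{theorem}[{\cite[Theorem 2.9]{Str}}]\label{thm:main}
For every $n\ge1$ and every admissible set $S$ of four colors,
\[
|J(T_n(S))|=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!}=\prod_{1\le i\le j\le k\le n-1}\frac{i+j+k+1}{i+j+k-1}.
\]
\end{theorem}

\begin{proposition}\label{prop:two}
It suffices to prove Theorem~\ref{thm:main} for $S=\{y,g,o,b\}$ and $S=\{r,y,g,b\}$.
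\end{proposition}

\begin{proof}
The set $S$ is a partial order on four points with four strict relations. If it has no three-element chain, it consists of two points lying below the other two, so $S=\{y,g,o,b\}$. Otherwise the chain accounts for three relations. The fourth point is then comparable to just one member of the chain, so it lies above the bottom or below the top. Hence $S$ is isomorphic to $\{r,y,g,b\}$ or to its dual. Relabeling the four points permutes the coordinates of $T_n$, and dualizing $S$ dualizes $T_n(S)$. Neither operation changes the number of order ideals.
\end{proof}

We encode order ideals by the arrays of~\cite{Str}.

\begin{proposition}\label{prop:arrays}
Suppose $g\in S\subseteq\{r,y,g,o,b\}$. Then $J(T_n(S))$ is in bijection with the set $Y_n^+(S)$ of integer arrays $(\alpha_{i,j})$, indexed by $i\ge1$, $j\ge0$, $i+j\le n$, which satisfy $i\le\alpha_{i,j}\le i+j$ and, for $j\ge1$, the conditions belonging to the colors in $S$:
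\[
y:\ \alpha_{i,j-1}\le\alpha_{i,j},\qquad
r:\ \alpha_{i+1,j-1}\le\alpha_{i,j}+1,\qquad
o:\ \alpha_{i,j-1}<\alpha_{i+1,j-1},\qquad
b:\ \alpha_{i,j}\le\alpha_{i+1,j-1}.
\]
\end{proposition}

\begin{proof}
The points with $c_2=i-1$ and $c_3=n-i-j$ form a green chain of $j$ elements. Call them $(i,j;u)$, where $u=c_4$ runs from $0$ to $j-1$. An order ideal meets this chain in an initial segment, whose size we write as $\alpha_{i,j}-i$. The other edges are, for $0\le u\le j-2$,
\begin{align*}
y&:\ (i,j;u)<(i,j-1;u), & r&:\ (i,j;u)<(i+1,j-1;u),\\
o&:\ (i+1,j-1;u)<(i,j-1;u), & b&:\ (i+1,j-1;u)<(i,j;u+1).
\end{align*}
A union of initial segments is closed downward along the edges of one color exactly when the stated inequalities for that color hold.
\end{proof}

\section{The first poset---ASMs and a three-term identity}\label{sec:asm}

The conditions $o$, $y$, $b$ say that the columns of $\alpha$ increase strictly and interlace. Column $0$ is $(1,\dots,n)$, and these conditions imply the bounds on $\alpha_{i,j}$. Thus
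\begin{equation}\label{eq:first}
|J(T_n(\{y,g,o,b\}))|=A_n .
\end{equation}

For $n\ge1$ let $R(t)=R_n(t)$ be the sum of $t^{\mathrm{top}}$ over the monotone triangles with bottom row $(0,1,\dots,n)$. For example, $R_1=1+t$ and $R_2=2+3t+2t^2$. We have
\begin{equation}\label{eq:basic}
R(1)=A_{n+1},\qquad t^nR(1/t)=R(t),\qquad [t^0]R=[t^n]R=A_n .
\end{equation}
The second equation comes from reflecting the triangle and replacing each entry $a$ by $n-a$. For the third, top $0$ forces every row to begin with $0$, and deleting these zeros leaves an arbitrary triangle with bottom row $(1,\dots,n)$.

Write $\ASym f=\sum_{\pi}\sgn(\pi)f(x_{\pi(1)},\dots,x_{\pi(m)})$. For $0\le k_1<\dots<k_m$ define the polynomials
\[
w_m=\prod_{1\le i<j\le m}(1-x_i+x_ix_j),\qquad
\Delta_m=\prod_{1\le i<j\le m}(x_j-x_i),\qquad
\Psi_k=\frac{\ASym(x_1^{k_1}\cdots x_m^{k_m}\,w_m)}{\Delta_m}.
\]
The next lemma is a form of Fischer's operator formula~\cite{F06,F18}.

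\begin{lemma}\label{lem:op}
$\Psi_k(t,1,\dots,1)$ is the sum of $t^{\mathrm{top}}$ over the monotone triangles with bottom row $k$.
\end{lemma}

\begin{proof}
Since $\Psi_{(a)}(t)=t^a$, it is enough to show, for $k$ of length $m+1$, that
\begin{equation}\label{eq:branch}
\Psi_k(x_1,\dots,x_m,1)=\sum_{\ell\prec k}\Psi_\ell(x_1,\dots,x_m).
\end{equation}
Put $U_i=x_i^{k_i}$ and $V_i=-x_i^{k_{i+1}+1}$. In the numerator of $\Psi_k$, group the permutations by the number $p$ of variables preceding the one that is set to $1$. The factor $1-x_i+x_ix_j$ equals $1$ when $x_j=1$ and equals $x_j$ when $x_i=1$. So the numerator becomes
\begin{equation}\label{eq:words}
\sum_{p=0}^m\ASym\bigl(U_1\cdots U_p\,V_{p+1}\cdots V_m\,w_m\bigr).
\end{equation}
The denominator becomes $\Delta_m\prod_i(1-x_i)$. We must therefore show that~\eqref{eq:words} equals $\ASym(Lw_m)$, where $L=\prod_i(1-x_i)\sum_{\ell\prec k}x_1^{\ell_1}\cdots x_m^{\ell_m}$.

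If $\ell$ were not required to increase strictly, $L$ would be $\prod_i(U_i+V_i)$, the sum of all words in the letters $U$ and $V$. The coincidences to be excluded are $\ell_i=\ell_{i+1}=k_{i+1}$, and no two of them can overlap because $k$ increases strictly. Inclusion--exclusion thus allows any disjoint pairs of positions $i,i+1$ to carry, in place of two letters, the factor
\[
D_i=-(1-x_i)(1-x_{i+1})(x_ix_{i+1})^{k_{i+1}} .
\]
Occurrences of $VU$ in a word never overlap. So $L$ is the sum of all words, with every adjacent pair $V_iU_{i+1}$ replaced by
\[
V_iU_{i+1}+D_i=-(x_ix_{i+1})^{k_{i+1}}(1-x_{i+1}+x_ix_{i+1}).
\]
This expression times $w_m$ is symmetric in $x_i$ and $x_{i+1}$, and the rest of the word involves neither variable. Hence $\ASym$ kills every word containing $VU$. The remaining words are those in~\eqref{eq:words}.
\end{proof}

The second lemma, with this proof, comes from the work of Fischer and her coauthors; see~\cite[Lemma 1]{FR} and the references given there.

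\begin{lemma}\label{lem:det}
If $\ASym$ permutes the pairs $(u_1,v_1),\dots,(u_m,v_m)$, then
\[
\ASym\prod_{1\le i\le j\le m}(v_j-u_i)=\det\bigl(v_i^{\,j}-u_i^{\,j}\bigr)_{i,j=1}^m .
\]
\end{lemma}

\begin{proof}
Let $f(z)=\prod_i(z-u_i)$. On the left, the factors with $j=m$ multiply to $f(v_m)$. So the left side is $\sum_i(-1)^{m-i}f(v_i)$ times the same expression with the $i$th pair omitted. On the right, column operations turn the last column into $f(v_i)-f(u_i)=f(v_i)$. Expansion along that column gives the same recursion, and the two sides agree for $m=1$.
\end{proof}

From now on put $\varepsilon=(-1)^n$ and $Q(x)=x^nR(1+1/x)$. By~\eqref{eq:basic}, $Q$ is a polynomial of degree $n$ with leading coefficient $A_{n+1}$.

\begin{proposition}[Three-term identity]\label{prop:three}
\begin{equation}\label{eq:three}
(1+x)^{2n+1}R(-x)-\varepsilon\,x^{2n+1}R(1+x)=Q(x).
\end{equation}
\end{proposition}

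\begin{proof}
The map $\rho(z)=1-1/z$ has order three, and $1-x_i+x_ix_j=x_i(x_j-\rho(x_i))$. Lemma~\ref{lem:det} with $v_i=x_i$ and $u_i=\rho(x_i)$ therefore gives
\[
\Psi_{(0,1,\dots,n)}\;\Delta_{n+1}\prod_{i=1}^{n+1}\frac{x_i-\rho(x_i)}{x_i^n}=\det\bigl(x_i^{\,j}-\rho(x_i)^j\bigr)_{i,j=1}^{n+1}.
\]
Let $x_1=z$ run through the $\rho$-orbit $-x,\ 1+1/x,\ 1/(1+x)$. The three first rows sum to zero, and hence so do the three determinants. On the left, cancel the factors not involving $x_1$, and then set $x_2=\dots=x_{n+1}=1$. By Lemma~\ref{lem:op} and $(1-z)/z=-\rho(z)$, we get
\[
\sum_z\,(z-\rho(z))\,\rho(z)^nR(z)=0 .
\]
The three differences $z-\rho(z)$ are in the ratio $-(1+x):1:x$, so
\[
-\frac{(1+x)^{n+1}}{x^n}R(-x)+\frac{R(1+1/x)}{(1+x)^n}+\varepsilon\,x^{n+1}R\Bigl(\frac1{1+x}\Bigr)=0 .
\]
Multiply by $x^n(1+x)^n$ and apply the symmetry in~\eqref{eq:basic} to the last term.
\end{proof}

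We now differentiate, as in the classical computation of Pad\'e approximants.

\begin{proposition}\label{prop:ratio}
$\displaystyle \frac{A_{n+1}}{A_n}=\frac{n!\,(3n+1)!}{(2n)!\,(2n+1)!}$.
\end{proposition}

\begin{proof}
Let $F(x)=x^{2n+1}R(1+x)=A_{n+1}x^{2n+1}+\dots+A_nx^{3n+1}$. By~\eqref{eq:three}, $F(-1-x)+\varepsilon F(x)$ has degree $n$. So the derivative
\[
F^{(n+1)}(x)=\frac{(2n+1)!}{n!}A_{n+1}\,x^n+\dots+\frac{(3n+1)!}{(2n)!}A_n\,x^{2n}
\]
is invariant under $x\mapsto-1-x$. Being divisible by $x^n$, it is also divisible by $(1+x)^n$. It is thus a constant times $x^n(1+x)^n$, and its two extreme coefficients are equal.
\end{proof}

\section{The second poset---TSSCPPs and an orthogonal polynomial}\label{sec:tsscpp}

Let $B_n=|J(T_n(\{r,y,g,b\}))|$, which by~\cite{Str} is the number of TSSCPPs. Put $\varphi(x)=x+x^2$. We first express $B_n^2$ as a determinant. This step is known: the paths are those of Doran~\cite{D}, the formula for the square of a sum of minors follows from~\cite{O89,Ste} and is stated in~\cite[Theorem 2.4]{By}, and $W_n$ is the transpose of a matrix of Andrews and Burge~\cite{AB} (see~\cite[(2.6)]{C}).

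\begin{proposition}\label{prop:W}
$B_n^2=\det W_n$, where $W_n=(W_{ij})_{i,j=0}^{n-1}$ and $W_{ij}=[x^0]\,(1+2x)\,\varphi(x)^i\varphi(1/x)^j$.
\end{proposition}

\begin{proof}
\emph{Paths.} Send the entry $\alpha_{i,j}$ to the point $(1-i,\ \alpha_{i,j}+j-1)$. The conditions $r$ and $b$ say that the diagonal $i+j=d+1$ becomes a path from $(-d,d)$ to the vertical axis with steps $(1,0)$ and $(1,1)$. They also imply the bounds on $\alpha_{i,j}$. The condition $y$ says that each path stays strictly above the previous one. This is the same as being vertex-disjoint, since path $d+1$ passes above the start of path $d$ and two paths cannot change order without meeting.

There are $[x^a]\varphi^d$ paths from $(-d,d)$ to $(0,a)$. When only the identity matching of starts to ends admits disjoint paths, as here, the Lindstr\"om--Gessel--Viennot lemma~\cite[Theorem 1.2]{Ste} counts the disjoint families by the determinant of the single-path counts. Hence $B_n=\Sigma(1,\varphi,\dots,\varphi^{n-1})$, where for polynomials $f_i=\sum_af_{i,a}x^a$ we set
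\[
\Sigma(f_0,\dots,f_{n-1})=\sum_{a_0<\dots<a_{n-1}}\det(f_{i,a_j})_{i,j=0}^{n-1}.
\]

\emph{Squaring.} Let $K_{ij}=\sum_{a,a'}\sgn(a'-a)f_{i,a}f_{j,a'}$ and $v_i=f_i(1)$. Then
\[
\det(K+vv^{T})=\det\begin{pmatrix}1&v^{T}\\-v&K\end{pmatrix}=\det K+\det\begin{pmatrix}0&v^{T}\\-v&K\end{pmatrix}.
\]
Of the last two skew-symmetric determinants, the one of odd order vanishes and the other is the square of a Pfaffian. That Pfaffian is alternating and multilinear in the $f_i$, as is $\Sigma$. On monomials of increasing degree all its entries above the diagonal are $1$, so it equals $1$, as does $\Sigma$. Therefore $\det(K+vv^T)=\Sigma^2$.

\emph{A column operation.} Take $f_i=\varphi^i$. Since $\frac{1+x}{1-x}=1+2x+2x^2+\cdots$, the entries of $K+vv^T$ are
\[
[x^0]\,\frac{1+x}{1-x}\,\varphi(x)^i\varphi(1/x)^j .
\]
Column $0$ is $(1,0,\dots,0)^T$, as in $W_n$. For $j=n-1,\dots,1$ subtract twice column $j-1$ from column $j$. The result is $W_n$, because $\frac{1+x}{1-x}\bigl(\varphi(1/x)-2\bigr)=(1+2x)\varphi(1/x)$.
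\end{proof}

We compare consecutive determinants by means of an explicit vector, a strategy that goes back at least to~\cite{MRR82}. The polynomial $P(x)=R(-x)R(1+x)$ has degree $2n$ and is invariant under $x\mapsto-1-x$. It is therefore a polynomial in $\varphi=(x+\frac12)^2-\frac14$, and by~\eqref{eq:basic}
\[
P=p_0+p_1\varphi+\dots+p_n\varphi^n,\qquad p_n=\varepsilon A_n^2 .
\]

\begin{proposition}\label{prop:null}
The sum $\sum_{j=0}^nW_{ij}p_j$ is $0$ for $0\le i<n$, and is $\varepsilon A_{n+1}^2$ for $i=n$.
\end{proposition}

\begin{proof}
By the symmetry of $R$,
\[
h(x):=\frac{P(1/x)}{x}=\frac{\varepsilon R(-x)Q(x)}{x^{2n+1}} .
\]
The left side of~\eqref{eq:three} shows that $Q(-1-x)=\varepsilon Q(x)$, so $h(-1-x)=-R(1+x)Q(x)/(1+x)^{2n+1}$. Multiplying~\eqref{eq:three} by $\varepsilon Q/\varphi^{2n+1}$ thus gives
\begin{equation}\label{eq:key}
h(x)+h(-1-x)=\frac{\varepsilon\,Q(x)^2}{\varphi(x)^{2n+1}}=\varepsilon A_{n+1}^2\,x^{-2n-2}+\cdots ,
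\end{equation}
where the expansion is in decreasing powers of $x$.

For a rational function $f$, let $\res f$ be the coefficient of $x^{-1}$ in such an expansion. Checking on powers of $x$ shows that $\res f(-1-x)=-\res f(x)$. The sum we want is $\res\bigl((1+2x)\varphi^ih(x)\bigr)$. Since $(1+2x)\varphi^i$ also changes sign under $x\mapsto-1-x$, the sum equals $\res\bigl((1+2x)\varphi^ih(-1-x)\bigr)$ as well. Averaging the two expressions and using~\eqref{eq:key}, we find that it is
\[
\res\bigl(\varepsilon A_{n+1}^2\,x^{2i-2n-1}+\text{lower powers}\bigr).
\]
This is $0$ for $i<n$ and $\varepsilon A_{n+1}^2$ for $i=n$.
\end{proof}

For example, when $n=2$ we have $P=(2-3x+2x^2)(7+7x+2x^2)=14-7\varphi+4\varphi^2$, and
\[
W_3\begin{pmatrix}14\\-7\\4\end{pmatrix}=\begin{pmatrix}1&2&0\\0&4&7\\0&1&14\end{pmatrix}\begin{pmatrix}14\\-7\\4\end{pmatrix}=\begin{pmatrix}0\\0\\49\end{pmatrix}.
\]

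\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace the last column of $W_{n+1}$ by the combination of columns with coefficients $p_0,\dots,p_n$. Proposition~\ref{prop:null} gives $p_n\det W_{n+1}=\varepsilon A_{n+1}^2\det W_n$. By Proposition~\ref{prop:W} this reads $A_n^2B_{n+1}^2=A_{n+1}^2B_n^2$. Since $A_1=B_1=1$, we get $B_n=A_n$ for all $n$. By~\eqref{eq:first} and Proposition~\ref{prop:two}, every admissible four color poset has $A_n$ order ideals.

Both products in the theorem equal $1$ at $n=1$, and passing from $n$ to $n+1$ multiplies each by the ratio in Proposition~\ref{prop:ratio}. For the first product this is immediate. For the second, the new factors have $k=n$ and telescope in $i$ to give
\[
\prod_{j=1}^n\frac{(2j+n)(2j+n+1)}{(j+n)(j+n+1)}=\frac{n!\,(3n+1)!}{(2n)!\,(2n+1)!}.\qedhere
\]
\end{proof}

\section{Connections with tournaments}\label{sec:tourn}

The arrays in $Y_n^+(\{r,g,b\})$ are those with $\alpha_{i,0}=i$ and $\alpha_{i+1,j-1}-\alpha_{i,j}\in\{0,1\}$ for $j\ge1$. Call the entry $\alpha_{i,j}$ an \emph{upset} if this difference is $0$. Let $E$, $E_i$, $E_{i,k}$, and $E^d$ count, respectively, all upsets, those in row $i$, those in row $i$ with value $k$, and those with $i+j=d$. Let $C_{i,k}$ be the number of entries $k$ in row $i$. Write $\alpha'\sim\alpha$ if two arrays in $Y_n^+(\{r,g,b\})$ have the same numbers $C_{i,k}$, that is, if they differ by shuffling rows.

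\begin{theorem}[{\cite[Theorem 6.4]{Str}}]
With $\alpha$ running over the TSSCPP arrays $Y_n^+(\{r,y,g,b\})$,
\begin{align*}
\prod_{1\le i<j\le n}(x_i+\lambda x_j)&=\sum_\alpha\lambda^{E(\alpha)}\prod_{i=1}^{n-1}x_i^{\,n-i-E_i(\alpha)}\sum_{\alpha'\sim\alpha}\ \prod_{d=1}^nx_d^{E^d(\alpha')},\\
(1+\lambda)^{\binom n2}&=\sum_\alpha\lambda^{E(\alpha)}\prod_{1\le i\le k\le n-1}\binom{C_{i+1,k}(\alpha)}{E_{i,k}(\alpha)} .
\end{align*}
\end{theorem}

The product over $d$ is printed in~\cite{Str} with upper limit $n-1$; the example given there shows that $n$ is intended. We keep Striker's grouping of the arrays, but count contents instead of running a sorting algorithm.

\begin{proof}
The positions of the upsets can be chosen freely. Weight position $(i,j)$, $j\ge1$, by $\lambda x_{i+j}$ if it is an upset and by $x_i$ otherwise. The total weight of $Y_n^+(\{r,g,b\})$ is then $\prod_{i<j}(x_i+\lambda x_j)$.

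Row $i$ arises from row $i+1$ by keeping $E_{i,k}$ copies of each value $k$, lowering the other copies by one, and prefixing $i$. Thus
\[
C_{i,k}=\delta_{ik}+E_{i,k}+C_{i+1,k+1}-E_{i,k+1},
\]
so the numbers $C_{i,k}$ and the numbers $E_{i,k}$ determine each other. A class of $\sim$ is therefore obtained by fixing the $E_{i,k}$ and choosing, from the bottom row up, which copies to keep. Exactly one member of the class has weakly increasing rows, namely the one that always keeps the rightmost copies. Summing by classes gives the first identity.

The class has $\prod_{i,k}\binom{C_{i+1,k}}{E_{i,k}}$ members. The factors with $k<i$ or $k=n$ equal $1$, because row $i+1$ contains no entry below $i+1$ and at most one $n$. Setting every $x_i=1$ gives the second identity.
\end{proof}

\section{Possible extensions}

The proof that $A_n=B_n$ is algebraic and does not give a bijection. We have also not treated Zeilberger's refinement to trapezoids~\cite{Z}, or the six color poset, whose order ideals are the totally symmetric plane partitions. It would be interesting to know whether either has an analogue of Proposition~\ref{prop:null}.

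\end{document}
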